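\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CCC}{\mathscr{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\yy}{\mathbf{y}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\df}{df}
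\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\vol}{vol}

\title{Higher Lorentzian polynomials on cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Br\"and\'en and Leake characterized the hereditary polynomials whose links satisfy the Hodge-Riemann relations of degree zero and one. We extend their characterization to all degrees. The mixed Hodge-Riemann relations up to degree $k$ hold for all links if and only if the links satisfy a linear connectivity condition, and the links of degree $2,4,\ldots,2k$ satisfy one eigenvalue condition each. A similar test applies to arbitrary homogeneous polynomials on polyhedral cones.

For a quasi-projective simplicial fan with positive weights whose stars satisfy Poincar\'e duality, we deduce that the Lefschetz property is equivalent to Hodge's signature formula for the stars. The criterion is optimal: for each $k$ we construct such a fan of dimension $2k$ whose proper stars are all Lefschetz, but which fails the Hodge-Riemann relations of degree $k$.
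\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hodge-Riemann relations hold for the Chow rings of simple polytopes \cite{McMullen,Timorin}, of matroids \cite{AHK}, and of larger classes of simplicial fans \cite{AP,ADH}. Their degree one part, which is responsible for log-concavity, is the subject of the theory of Lorentzian polynomials \cite{ALOV,BH}.

One strength of that theory is that it comes with a finite test. Br\"and\'en and Leake \cite{BL} introduced hereditary polynomials, a class that contains the volume polynomials of simplicial fans. Their main theorem states that such a polynomial, if its cone is nonempty, is hereditary Lorentzian if and only if its links of degree at least three are connected and the Hessians of its quadratic links have at most one positive eigenvalue. Ross \cite{Ross} independently proved this for tropical fans.

In this paper we prove a characterization of the same kind in every degree. The relations of degree $j$ contribute two conditions. The first, (C$_j$), says that compatible classes of degree $j-1$ on the links of the vertices come from a global class. The second, (Q$_j$), concerns only the links of degree $2j$, and bounds the number of positive eigenvalues of one explicit matrix. Neither condition mentions an ample class. Together they are necessary and sufficient, under the same hypotheses as in \cite{BL}.

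It is natural to hope for more. For fans whose stars satisfy Poincar\'e duality the conditions (C$_j$) are automatic, and one may ask if the quadratic condition (Q$_1$) alone then forces the whole K\"ahler package. We prove that it does not. For every $k$, the condition (Q$_k$) is independent of the preceding ones, even for such fans.
\\[1ex]

\noindent
{\bf Outline.} In Section~\ref{cones} we define Lorentzian polynomials of order $k$ on a cone. Theorem~\ref{engine} computes the exact number of eigenvalues of the wrong sign below the middle degree, assuming that the partial derivatives have none. In Section~\ref{hersec} we deduce our main result, Theorem~\ref{main}, which characterizes hereditary Lorentzian polynomials of order $k$.

In Section~\ref{polysec} we drop the hereditary hypothesis and characterize the polynomials that satisfy the mixed Hodge-Riemann relations up to degree $k$ on a polyhedral cone, Theorem~\ref{orthant}. We also show there that (C$_k$) cannot be omitted.

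In Section~\ref{chowsec} we characterize Lefschetz fans by signatures, Theorem~\ref{fanchar}. In Section~\ref{exsec} we construct the fans which show that (Q$_k$) cannot be omitted, Theorem~\ref{counter}.
\\[1ex]

\noindent
{\bf Related work.} It is well known that the Hodge-Riemann relations for the stars of a fan imply the hard Lefschetz property for the fan, see \cite{McMullen} and \cite[Props.~7.15 and 7.16]{AHK}. It then remains to verify the relations for one ample class. This has been done by flips, subdivisions and modifications \cite{AHK,AP,ADH,McMullen}, and for matroids by degenerating the ample class \cite{Backman}.

The closest work known to us is the recent preprint \cite{Bruhat} on the K\"ahler package for Chow rings of Bruhat intervals. It uses a computation of the middle signature and a gluing lemma of the same form as (C$_j$), and we claim no priority for the idea that these two ingredients can suffice. Our contribution is the equivalence, one degree at a time and for general polynomials, together with the eigenvalue count behind it and the proof that it is optimal.

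The proof of Theorem~\ref{engine} extends the Bochner method for the Alexandrov-Fenchel inequalities \cite{CKMS,SvH}, which also underlies \cite{BL}. Wang \cite{Wang} uses restriction and Gysin maps in a related way to derive vanishing theorems from the relations of degree one. For smooth unimodular fans, (C$_j$) is a part of the Deligne resolution of Amini and Piquerez \cite{AP2}. In two variables, higher Lorentzian polynomials were introduced and characterized by Macias Marques, McDaniel and Seceleanu \cite{MMS}.

Babaee and Huh \cite{BaHu} found a two-dimensional positive fan that fails the relations of degree one, and Ross \cite{Ross} observed that Lorentzian fans need not satisfy the K\"ahler package. In Theorem~\ref{counter} the failure occurs in any prescribed degree, although Poincar\'e duality holds and all proper stars are Lefschetz.

\section{Higher Lorentzian polynomials on cones}\label{cones}

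All cones called $\CCC$ are open and convex, and nonempty unless we say otherwise. Let $R=\bigoplus_j R^j=\RR[\partial_1,\ldots,\partial_n]$ act on $\RR[t_1,\ldots,t_n]$ by differentiation, and write $D_\vv=\sum_i v_i\partial_i$. For a homogeneous polynomial $f$ of degree $d$, let
$$
L_f=\{\vv\in\RR^n : D_\vv f=0\} \quad\mbox{and}\quad A_f=R/\{a\in R : af=0\}.
$$
The pairing $(a,b)\mapsto abf$ between $A_f^j$ and $A_f^{d-j}$ is perfect. Set
$$
h_j(f)=\dim A^j_f \quad\mbox{and}\quad \nu_j(f)=h_{j-1}(f)-h_{j-2}(f)+\cdots+(-1)^{j-1}h_0(f),
$$
with $\nu_0(f)=0$. Given $j\leq d/2$ and vectors $\vv_0,\ldots,\vv_m$, where $m=d-2j$, consider the bilinear form and the space of \emph{primitive} elements
\begin{equation}\label{BP}
\begin{split}
B(a,b)&=(-1)^j\,ab\,D_{\vv_1}\cdots D_{\vv_m}f, \qquad a,b\in A_f^j,\\
P&=\{a\in A_f^j : aD_{\vv_0}D_{\vv_1}\cdots D_{\vv_m}f=0\}.
\end{split}
\end{equation}

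\begin{definition}\label{orderdef}
The polynomial $f$ satisfies (HR$_j$) on $\CCC$ if $B$ is positive definite on $P$ for all $\vv_0,\ldots,\vv_m\in\CCC$. It is \emph{$\CCC$-Lorentzian of order $k$} if it satisfies (HR$_j$) on $\CCC$ for all $0\leq j\leq\min(k,d/2)$.
\end{definition}

Thus (HR$_j$) are the mixed Hodge-Riemann relations of degree $j$ for $A_f$. The zero polynomial satisfies them vacuously. If $\pi$ is a surjective linear map, then $D_\vv\mapsto D_{\pi(\vv)}$ induces an isomorphism $A_{g\circ\pi}\cong A_g$. Hence
\begin{equation}\label{pull}
g\circ\pi \mbox{ is $\CCC$-Lorentzian of order $k$} \iff g \mbox{ is $\pi(\CCC)$-Lorentzian of order $k$}.
\end{equation}

The next two lemmas are mixed versions of standard facts, compare \cite[Section~7]{AHK}.

\begin{lemma}\label{sig}
Suppose $f$ is $\CCC$-Lorentzian of order $j-1$, where $1\leq j\leq d/2$, and let $\vv_0,\ldots,\vv_m\in\CCC$. Then $D_{\vv_0}$ is injective on $A_f^{j-1}$, and
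$$
A_f^j=P\oplus D_{\vv_0}A_f^{j-1}
$$
is a $B$-orthogonal decomposition. On the second summand $B$ is nondegenerate with exactly $\nu_j(f)$ negative eigenvalues. Consequently $B$ is positive definite on $P$ if and only if $B$ is nondegenerate on $A^j_f$ and has at most, and then exactly, $\nu_j(f)$ negative eigenvalues.
\end{lemma}

\begin{proof}
We have $B(D_{\vv_0}a,D_{\vv_0}b)=-B'(a,b)$, where $B'$ is the form on $A_f^{j-1}$ defined by the product $D_{\vv_0}^2D_{\vv_1}\cdots D_{\vv_m}$. By induction on $j$, starting from (HR$_0$), the form $B'$ is nondegenerate with $\nu_{j-1}(f)$ negative eigenvalues. It therefore has $h_{j-1}(f)-\nu_{j-1}(f)=\nu_j(f)$ positive eigenvalues. Finally, $P$ is the $B$-orthogonal complement of $D_{\vv_0}A_f^{j-1}$.
\end{proof}

\begin{lemma}\label{HL}
Let $2j<d$ and $\vv_1,\ldots,\vv_m\in\CCC$. Suppose $\vv_1\in\sum_i c_i\uu_i+L_f$, where $\uu_1,\ldots,\uu_n$ is a basis of $\RR^n$, each $c_i$ is positive, and each $D_{\uu_i}f$ satisfies {\rm (HR$_j$)} on $\CCC$. Then $B$ is nondegenerate on $A_f^j$.
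\end{lemma}

\begin{proof}
If $a$ lies in the radical of $B$, then $aD_{\vv_1}\cdots D_{\vv_m}f=0$. Hence $a$ is primitive for each $D_{\uu_i}f$, with $\vv_1$ in the role of $\vv_0$. All terms in
$$
0=B(a,a)=\sum_i c_i\,(-1)^j a^2D_{\vv_2}\cdots D_{\vv_m}D_{\uu_i}f
$$
are then nonnegative, and so $D_{\uu_i}af=0$ for all $i$. Since $j<d$, this gives $af=0$.
\end{proof}

We now introduce the notion that replaces the irreducibility of the Hessian. Let $W^j=\bigoplus_{i=1}^n A^j_{\partial_if}$, and let $\delta:A_f^j\to W^j$ be given by $\delta a=(a,\ldots,a)$. This map is injective for $j<d$, and its image is contained in
$$
Z^j=\{q\in W^j : (q_i-q_l)\,\partial_i\partial_lf=0 \mbox{ for all } i,l\}.
$$

\begin{definition}
Let $\kappa_j(f)=\dim\big(Z^j/\delta A_f^j\big)$. We call $f$ \emph{connected in degree $j$} if $\kappa_j(f)=0$.
\end{definition}

For example, consider the graph on the variables occurring in a nonconstant $f$, where $i$ and $l$ are adjacent if $\partial_i\partial_lf\neq0$. It has $\kappa_0(f)+1$ connected components.

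\begin{theorem}\label{engine}
Let $k\geq1$, let $f$ be homogeneous of degree $d>2k$, and suppose $\CCC\subseteq\RR_{>0}^n+L_f$. Assume that
\begin{enumerate}
\item $\partial_if$ is $\CCC$-Lorentzian of order $k$ for all $i$, and
\item $f$ and all $\partial_i\partial_lf$ with $i\neq l$ are $\CCC$-Lorentzian of order $k-1$.
\end{enumerate}
Then for $j=k$ and all $\vv_0,\ldots,\vv_m\in\CCC$, the restriction of $B$ to $P$ is nondegenerate and has exactly $\kappa_{k-1}(f)$ negative eigenvalues.
\end{theorem}

\begin{proof}
By Lemma~\ref{HL}, $B$ is nondegenerate on $A_f^k$ for all choices of vectors. Since $\CCC$ is connected, its inertia does not depend on the choice. By Lemma~\ref{sig}, both statements also hold for the restriction to $P$. We may therefore assume that all $D_{\vv_r}$ are equal in $A_f$ to
$$
\ell=\sum_i v_i\partial_i, \qquad\mbox{where all } v_i>0.
$$
Write $f_i=\partial_if$ and $f_{il}=\partial_i\partial_lf$, and recall that $m=d-2k\geq1$. Define
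$$
\gamma:W^{k-1}\longrightarrow A_f^k, \qquad \gamma q=\sum_i v_iq_i\partial_i.
$$
For $p,p'\in W^k$ and $q,q'\in W^{k-1}$, let
$$
\langle p,p'\rangle=(-1)^k\sum_i v_i\,p_ip_i'\,\ell^{m-1}f_i, \qquad
\langle q,q'\rangle=(-1)^{k-1}\sum_i v_i\,q_iq_i'\,\ell^{m+1}f_i.
$$

Let $a\in P$, so that $\ell^{m+1}af=0$. By Lemma~\ref{sig} applied to each $f_i$, there are unique $p\in W^k$ and $q\in W^{k-1}$ such that
$$
\delta a=p+\ell q \quad\mbox{and}\quad \ell^mp_if_i=0 \mbox{ for all } i.
$$
It follows that
\begin{equation}\label{key}
\ell^{m+1}q_if_i=\ell^maf_i \quad\mbox{for all } i.
\end{equation}
We draw three conclusions from \eqref{key}. First, applying $\ell$ gives $\ell^{m+2}q_if_i=0$. Thus $p_i$ and $q_i$ are both primitive for $f_i$. By (1) and the injectivity of $\delta$,
$$
G(a,a')=\langle p,p'\rangle+\langle q,q'\rangle
$$
is positive definite on $P$, where $p',q'$ denote the elements associated to $a'$. Second, multiplying \eqref{key} by $v_i$ and summing shows that $b=\gamma q$ lies in $P$. Third, applying $\partial_l$ to \eqref{key} and using symmetry gives $\ell^{m+1}(q_i-q_l)f_{il}=0$. Thus $q_i-q_l$ is primitive of degree $k-1$ for $f_{il}$, and by (2),
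$$
E=(-1)^{k-1}\sum_{i<l}v_iv_l\,(q_i-q_l)^2\ell^mf_{il}\geq0.
$$

We claim that for all $a'\in P$,
\begin{align}
B(a,a')&=\langle p,p'\rangle-\langle q,q'\rangle, \label{id1}\\
B(b,a')&=-\langle q,q'\rangle, \label{id2}\\
B(b,b)&=E-\langle q,q\rangle. \label{id3}
\end{align}
Indeed, $B(a,a')=(-1)^k\sum_iv_i\,aa'\ell^{m-1}f_i$ and $B(b,a')=(-1)^k\sum_iv_i\,q_ia'\ell^mf_i$. Substituting the decompositions of $\delta a$ and $\delta a'$ gives \eqref{id1} and \eqref{id2}, since $\ell^mp_if_i=\ell^mp_i'f_i=0$. For \eqref{id3}, insert $2q_iq_l=q_i^2+q_l^2-(q_i-q_l)^2$ in
$$
B(b,b)=(-1)^k\sum_{i,l}v_iv_l\,q_iq_l\,\ell^mf_{il},
$$
and use $\sum_lv_lf_{il}=\ell f_i$.

Let $N$ be the space of all $a\in P$ for which $p=0$. By \eqref{id1}, $B=-G$ on $N$. Diagonalize $B$ on $P$ with respect to $G$, and let $a$ be an eigenvector with eigenvalue $-\mu<0$. By \eqref{id1} and \eqref{id2}, $G(a,a')=B(a-2b,a')$ for all $a'\in P$. Since $B$ is nondegenerate on $P$, we get $a=-\mu(a-2b)$, that is,
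$$
a=\theta b, \qquad\mbox{where } \theta=2\mu/(1+\mu)>0.
$$
The equations $B(a,a)=\theta B(b,a)$ and $B(a,b)=\theta B(b,b)$ now read
$$
\langle p,p\rangle=(1-\theta)\langle q,q\rangle \quad\mbox{and}\quad \theta E=(\theta-1)\langle q,q\rangle.
$$
Hence $\langle p,p\rangle+\theta E=0$, which forces $p=0$. So $N$ contains every eigenvector with a negative eigenvalue, and $B$ has exactly $\dim N$ negative eigenvalues on $P$.

It remains to compute $\dim N$. Let $M=\{a\in A_f^k:\delta a\in\ell W^{k-1}\}$. Then $M=N\oplus\ell A_f^{k-1}$ by Lemma~\ref{sig}. If $q\in Z^{k-1}$, then
$$
(\gamma q)f_l=\sum_iv_iq_if_{il}=\sum_iv_iq_lf_{il}=\ell q_lf_l,
$$
so that $\delta\gamma q=\ell q$. Since $\ell$ is injective on $W^{k-1}$, the map $\gamma$ embeds $Z^{k-1}$ in $M$. Conversely, suppose $\delta a=\ell q$. Then $\ell(q_i-q_l)f_{il}=0$. As $m\geq1$, (HR$_{k-1}$) for $f_{il}$ gives $(q_i-q_l)f_{il}=0$. Hence $q\in Z^{k-1}$ and $a=\gamma q$. Thus $\gamma:Z^{k-1}\to M$ is an isomorphism. It maps $\delta A_f^{k-1}$ onto $\ell A_f^{k-1}$, and therefore $\dim N=\kappa_{k-1}(f)$.
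\end{proof}

For a homogeneous polynomial $f$ and $j\geq1$, consider the following conditions.
\begin{itemize}
\item[(C$_j$)] If $\deg f>2j$, then $f$ is connected in degree $j-1$.
\item[(Q$_j$)] If $\deg f=2j$, then the matrix $(-1)^{j-1}\big(\partial^{\alpha+\beta}f\big)_{|\alpha|=|\beta|=j}$ has at most $\nu_j(f)$ positive eigenvalues.
\end{itemize}
Both are decided by linear algebra on the coefficients of $f$.

\begin{corollary}\label{step}
Let $f$ be homogeneous of degree $d\geq2$, and let $\CCC\subseteq\RR^n_{>0}+L_f$. Suppose all $\partial_if$ are $\CCC$-Lorentzian of order $k$. If $d\geq3$, suppose the same for all $\partial_i\partial_lf$ with $i\neq l$. Then $f$ is $\CCC$-Lorentzian of order $k$ if and only if it satisfies {\rm (C$_j$)} and {\rm (Q$_j$)} for $1\leq j\leq k$.
\end{corollary}

\begin{proof}
Writing $D_{\vv_1}f$ as a positive combination of the $\partial_if$ gives (HR$_0$). Assume that $f$ is $\CCC$-Lorentzian of order $j-1$, where $1\leq j\leq\min(k,d/2)$. If $2j<d$, then (HR$_j$) is equivalent to (C$_j$) by Theorem~\ref{engine}. If $2j=d$, then $B$ is nondegenerate on $A^j_f$, and the matrix in (Q$_j$) represents the pullback of $-B$ to $R^j$. Hence (HR$_j$) is equivalent to (Q$_j$) by Lemma~\ref{sig}.
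\end{proof}

\section{Hereditary polynomials}\label{hersec}

We first recall some definitions and facts from \cite[Section~3]{BL}. Let $f$ be homogeneous of degree $d\geq1$ in the variables $t_i$, $i\in V$, all of which occur in $f$. For $S\subseteq V$ write $\partial^S=\prod_{i\in S}\partial_i$, and let
$$
\Delta_f=\{S\subseteq V:\partial^Sf\neq0\} \quad\mbox{and}\quad f^S=\partial^Sf\big|_{t_i=0,\ i\in S}.
$$
We call the polynomials $f^S$, $S\in\Delta_f$, the \emph{links} of $f$. The polynomial $f$ is \emph{weakly hereditary} if $L_f$ projects onto $\RR^S$ for every non-maximal $S\in\Delta_f$, and \emph{hereditary} if this holds for all $S\in\Delta_f$.

Let $f$ be weakly hereditary. Then all facets of $\Delta_f$ have $d$ elements. For $S\in\Delta_f$ with $|S|<d$, the polynomial $f^S$ is weakly hereditary, its complex is the link of $S$ in $\Delta_f$, and $(f^S)^T=f^{S\cup T}$. Moreover there is a surjective linear map $\pi_S$ such that
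\begin{equation}\label{proj}
\partial^Sf=f^S\circ\pi_S.
\end{equation}
A possibly empty open convex cone is attached to $f$. If $d=1$ it is $\CCC_f=\{\vv:f(\vv)>0\}$, and otherwise
$$
\CCC_f=(\RR_{>0}^V+L_f)\cap\bigcap_{i\in V}\pi_{\{i\}}^{-1}\big(\CCC_{f^{\{i\}}}\big).
$$
It satisfies
\begin{equation}\label{incl}
\pi_S(\CCC_f)\subseteq\CCC_{f^S}.
\end{equation}

\begin{definition}
A weakly hereditary polynomial $f$ of degree $d$ with $\CCC_f\neq\varnothing$ is \emph{hereditary Lorentzian of order $k$} if $f^S$ is $\CCC_{f^S}$-Lorentzian of order $k$ for every $S\in\Delta_f$ with $|S|<d$.
\end{definition}

We can now state our main result. No assumption is made on the signs of the coefficients of $f$.

\begin{theorem}\label{main}
Let $f$ be a weakly hereditary polynomial of degree $d$ with $\CCC_f\neq\varnothing$, and let $k\geq1$. Then $f$ is hereditary Lorentzian of order $k$ if and only if for each $1\leq j\leq k$,
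\begin{itemize}
\item[(C$_j$)] $f^S$ is connected in degree $j-1$ for all $S\in\Delta_f$ with $|S|<d-2j$, and
\item[(Q$_j$)] for all $S\in\Delta_f$ with $|S|=d-2j$, the matrix
$$
(-1)^{j-1}\big(\partial^{\alpha+\beta}f^S\big)_{|\alpha|=|\beta|=j}
$$
has at most $\nu_j(f^S)$ positive eigenvalues.
\end{itemize}
\end{theorem}

\begin{proof}
We use induction on $d$. For $d=1$ both statements hold by definition. Let $d\geq2$. The cones $\CCC_{f^{\{i\}}}$ are nonempty by \eqref{incl}, and either statement for $f$ implies the same statement for each $f^{\{i\}}$. By induction we may thus assume that each $f^{\{i\}}$ is hereditary Lorentzian of order $k$, and that the conditions hold for all nonempty $S$.

By \eqref{pull}, \eqref{proj} and \eqref{incl}, the polynomial $\partial^Sf$ is then $\CCC_f$-Lorentzian of order $k$ whenever $0<|S|<d$. Corollary~\ref{step} shows that $f$ is $\CCC_f$-Lorentzian of order $k$ if and only if the conditions hold for $S=\varnothing$.
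\end{proof}

\begin{remark}
Condition (C$_1$) says that the link of $S$ in $\Delta_f$ is connected when $|S|\leq d-3$. Since $\nu_1=1$, condition (Q$_1$) says that the Hessian of each quadratic link has at most one positive eigenvalue. These are the conditions (C) and (Q) in the main theorem of \cite{BL}. In particular, order one is the hereditary Lorentzian property of \cite{BL}.
\end{remark}

\section{Characterizations on polyhedral cones}\label{polysec}

In this section $f$ is an arbitrary homogeneous polynomial. We use the descent lemma of Cattani, Kaplan and Schmid \cite{CKS}, see also \cite[Thm.~3.2]{Cattani}. In our notation it says the following. Suppose that for each $\vv\in\CCC$, the algebra $A_f$ satisfies the hard Lefschetz property and the Hodge-Riemann relations in all degrees with respect to $D_\vv$. Then the same holds for $A_{D_\ww f}=A_f/\ann(D_\ww)$, for each $\ww$ in the closure $\overline\CCC$. We need a version for bounded order.

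\begin{lemma}\label{descent}
If $f$ is $\CCC$-Lorentzian of order $k$ and degree $d\geq1$, then $D_\ww f$ is $\CCC$-Lorentzian of order $k$ for all $\ww\in\overline\CCC$.
\end{lemma}

\begin{proof}
For $\ww\in\CCC$ this follows by taking $\vv_m=\ww$ in Definition~\ref{orderdef}. In general let $g=D_\ww f$, and argue by induction on $d$. Let $j\leq k$. If $2j=d-1$, then $f$ satisfies the Hodge-Riemann relations in all degrees, and (HR$_j$) for $g$ follows from the descent lemma.

Suppose $2j<d-1$, and consider $B$ and $P$ for $g$. By the first sentence and induction, $D_\uu g=D_\ww D_\uu f$ is $\CCC$-Lorentzian of order $k$ for all $\uu\in\CCC$. As $\CCC$ is open, $\vv_1$ is a positive combination of a basis contained in $\CCC$. Hence $B$ is nondegenerate by Lemma~\ref{HL}. If $a\in P$ is nonzero, then $aD_{\vv_1}g\neq0$, and (HR$_j$) for $D_{\vv_1}g$ gives $B(a,a)>0$.
\end{proof}

For $k=1$ the conditions in the next theorem are those that characterize Lorentzian polynomials, see \cite{ALOV,BH} and \cite[Section~8]{BL}. For $n=2$ there is a different characterization, in terms of Toeplitz matrices \cite{MMS}.

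\begin{theorem}\label{orthant}
A homogeneous polynomial $f\in\RR[t_1,\ldots,t_n]$ is $\RR^n_{>0}$-Lorentzian of order $k$ if and only if its coefficients are nonnegative and $\partial^\alpha f$ satisfies {\rm (C$_j$)} and {\rm (Q$_j$)} for all $\alpha\in\mathbb{N}^n$ and $1\leq j\leq k$.
\end{theorem}

\begin{proof}
The statement is clear in degrees zero and one. Sufficiency then follows from Corollary~\ref{step} by induction on the degree. Conversely, if $f$ is $\RR^n_{>0}$-Lorentzian of order $k$, then so is each $\partial^\alpha f$ by Lemma~\ref{descent}. Hence the coefficients are nonnegative, and Corollary~\ref{step} gives the remaining conditions.
\end{proof}

If $\overline\CCC$ is generated by $\uu_1,\ldots,\uu_r$, then by \eqref{pull} we may decide whether $f$ is $\CCC$-Lorentzian of order $k$ by applying Theorem~\ref{orthant} to $f(s_1\uu_1+\cdots+s_r\uu_r)$.

The following example shows that (C$_k$) does not follow from the other conditions, in any degree $d>2k$.

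\begin{example}\label{Cneeded}
For $k=1$ take $t_1^d+t_2^d$. For $k\geq2$ and small $\epsilon>0$, let
$$
f=F+(-1)^{k-1}\epsilon\,(t_1^d+t_2^d), \quad\mbox{where } F=(t_1+2t_2)^{k-2}(2t_1+t_2)^{d-k+2}.
$$
Up to a change of variables, $F$ is the volume polynomial of a product of two simplices. It satisfies the mixed Hodge-Riemann relations on the cone where both linear factors are positive \cite{Timorin}, and this cone contains $e_1$ and $e_2$. For $j\leq d/2$, the annihilator of $F$ in $R^j$ is $u^{k-1}R^{j-k+1}$, where $u=\partial_1-2\partial_2$. Hence $h_j(F)=\min(j+1,k-1)$.

We claim that $g=\partial^\alpha f$ is $\RR^2_{>0}$-Lorentzian of every order if $\alpha\neq0$. If $\alpha_1\alpha_2\neq0$, then $g=\partial^\alpha F$ and Lemma~\ref{descent} applies. Suppose $\alpha$ is a multiple of $e_i$. By Lemma~\ref{sig} we must show that each form $abD_{\vv_1}\cdots D_{\vv_m}g$ on $R^j$ has rank $h_j(g)$ and signature
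$$
\sum_{r=0}^j(-1)^r\big(h_r(g)-h_{r-1}(g)\big).
$$
We may take the vectors on the compact segment from $e_1$ to $e_2$. The form is one of the mixed forms of $F$, plus $(-1)^{k-1}\epsilon c\,\lambda(a)\lambda(b)$. Here $\lambda(a)$ is the coefficient of $\partial_i^j$ in $a$, and $c$ is bounded, and positive for positive vectors. For $j\leq k-2$ the form of $F$ is nondegenerate on $R^j$, so the inertia is unchanged for small $\epsilon$. For $j\geq k-1$ the functional $\lambda$ does not vanish on the radical $u^{k-1}R^{j-k+1}$. So the rank rises to $k$ and the signature changes by $(-1)^{k-1}$. Since $h_j(g)\leq k$, we get $h_j(g)=\min(j+1,k)$, and the claim follows.

For $j\leq k-2$ no nonzero element of $R^j$ annihilates $\partial_1\partial_2f=\partial_1\partial_2F$, so $f$ is connected in degree $j$. The pair $(u^{k-1},0)$ lies in $Z^{k-1}$. It is not in the image of $\delta$, because $A^{k-1}_{\partial_if}=R^{k-1}$ for $i=1,2$. Thus the only condition in Theorem~\ref{orthant} that fails is (C$_k$) for $f$ itself.

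Replacing each variable by a sum of $d+1$ new variables gives a hereditary polynomial with a nonempty cone, whose links arise in the same way from the $\partial^\alpha f$, see \cite[Section~8]{BL}. Such a substitution does not affect (Q$_j$). Nor does it affect (C$_j$): if $q,q'$ are the entries of a compatible tuple for $g$ at two copies of $t_i$, then all partial derivatives of $(q-q')\partial_ig$ vanish. Hence (C$_k$) cannot be omitted from Theorem~\ref{main} either.
\end{example}

\section{Chow rings of simplicial fans}\label{chowsec}

Let $\Sigma$ be a pure $d$-dimensional simplicial fan with ray vectors $\rho_i$, $i\in V$, and let $\Delta(\Sigma)$ be its simplicial complex. We identify faces with cones, and write $x_i=\partial_i$ and $x^S=\partial^S$. Let $\mathcal J\subset R$ be the ideal generated by the forms $\sum_i\xi(\rho_i)x_i$, where $\xi$ is a linear function on the ambient space. For $S\subseteq V$ let
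\begin{equation}\label{star}
A_S(\Sigma)=R\big/\big(\mathcal J+(x^T : S\cup T\notin\Delta(\Sigma))\big).
\end{equation}
Then $A(\Sigma)=A_\varnothing(\Sigma)$ is the Chow ring of $\Sigma$. If $S$ is a face, eliminating the variables in $S$ identifies $A_S(\Sigma)$ with the Chow ring of the star of $S$, which vanishes above degree $d-|S|$. If $S$ is not a face, then $A_S(\Sigma)=0$.

A class in $A^1(\Sigma)$ is \emph{ample} if for each face $S$ it has a representative $\sum_iv_ix_i$ that vanishes on $S$ and is positive on the vertices of the link of $S$. The fan is \emph{quasi-projective} if it has an ample class. This property passes to subfans and to stars.

\begin{definition}
We call $\Sigma$ a \emph{Poincar\'e fan} if there is a linear map $\deg:A^d(\Sigma)\to\RR$ such that $\deg(x^F)>0$ for all facets $F$, and such that the form $(a,b)\mapsto\deg(x^Sab)$ is nondegenerate on $A_S(\Sigma)$ for all faces $S$. Here $\deg$ is extended by zero to the other degrees.
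\end{definition}

A fan is \emph{Lefschetz} in the sense of \cite[Def.~1.5]{ADH} if it is a Poincar\'e fan, and each star (including $\Sigma$) satisfies the hard Lefschetz property and the Hodge-Riemann relations for each of its ample classes.

The volume polynomial $f=\vol_\Sigma$ of a Poincar\'e fan is defined by $af=\deg(a)$ for $a\in R^d$, and $A_f=A(\Sigma)$. By \cite[Section~7]{BL}, $f$ is hereditary, $f^S$ is the volume polynomial of the star of $S$, and $\CCC_f$ contains the representatives of all ample classes.

\begin{lemma}\label{autoconn}
The volume polynomial $f$ of a $d$-dimensional Poincar\'e fan is connected in degree $j$ for all $j\leq d-2$.
\end{lemma}

\begin{proof}
Let $q\in Z^j$ and $g_i=q_i\partial_if$. Since $\partial_lg_i=\partial_ig_l$, there is a homogeneous polynomial $g$ of degree $d-j\geq2$ with $\partial_ig=g_i$ for all $i$. If $T$ is a non-face and $i\in T$, then $\partial^Tg=q_i\partial^Tf=0$. If $a\in\mathcal J$ is linear, then $\partial_i(ag)=q_i\partial_i(af)=0$ for all $i$, so that $ag=0$. Hence $g$ defines a linear functional on $A^{d-j}(\Sigma)$. By Poincar\'e duality $g=bf$ for some $b\in R^j$, and then $q=\delta b$.
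\end{proof}

Let $M$ be a finite-dimensional graded vector space with a nondegenerate symmetric form that pairs $M^i$ with $M^{e-i}$. Define its \emph{defect} by
$$
\df(M)=\sign(M)-\sum_i(-1)^i\dim M^i,
$$
where $\sign(M)$ is the number of positive minus the number of negative eigenvalues. Both terms vanish if $e$ is odd. If $e=2j$, then $\sign(M)=\sign(M^j)$, and $\df(M)=0$ is Hodge's signature formula.

\begin{theorem}\label{fanchar}
Let $\Sigma$ be a quasi-projective Poincar\'e fan. Then $\vol_\Sigma$ is hereditary Lorentzian of order $k$ if and only if the Chow rings of all stars of dimension $2,4,\ldots,2k$ have defect zero. Moreover, $\Sigma$ is Lefschetz if and only if the Chow rings of all even-dimensional stars have defect zero.
\end{theorem}

\begin{proof}
The stars of $\Sigma$ are Poincar\'e fans, so all conditions (C$_j$) hold by Lemma~\ref{autoconn}. Let $g$ be the volume polynomial of a star of dimension $2j$, and let $n_-$ be the number of negative eigenvalues of $B$ on $A_g^j$. Then
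$$
\sign(A_g)=(-1)^j\big(h_j(g)-2n_-\big), \qquad \sum_i(-1)^ih_i(g)=(-1)^j\big(h_j(g)-2\nu_j(g)\big).
$$
So $\df(A_g)=0$ if and only if $n_-=\nu_j(g)$. The first statement now follows from Theorem~\ref{main} and Lemma~\ref{sig}, and it implies that $\Sigma$ is Lefschetz if all defects vanish. Conversely, if $\Sigma$ is Lefschetz, then the proof of Lemma~\ref{sig}, with all vectors representing one ample class, gives $n_-=\nu_j(g)$.
\end{proof}

\begin{corollary}\label{odd}
A quasi-projective Poincar\'e fan of odd dimension is Lefschetz if and only if the stars of its rays are Lefschetz.
\end{corollary}

\section{Lorentzian fans that are not Lefschetz}\label{exsec}

We now prove that Corollary~\ref{odd} fails in every positive even dimension. It follows that no dimension may be left out in Theorem~\ref{fanchar}, and that (Q$_k$) cannot be omitted from Theorem~\ref{main}.

\begin{theorem}\label{counter}
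For each $k\geq1$ there is a rational quasi-projective Poincar\'e fan $\Sigma$ of dimension $2k$ such that
\begin{enumerate}
\item the star of every nonzero cone is Lefschetz,
\item $\vol_\Sigma$ is hereditary Lorentzian of order $k-1$, and
\item the Hodge-Riemann relations of degree $k$ fail for every ample class.
\end{enumerate}
\end{theorem}

The construction has two steps. We first find $n=k+1$ divisors in a Lefschetz fan whose partial intersections are Lefschetz, but whose intersection number is negative. For curves in tropical planes, negative intersection numbers are a known phenomenon \cite{BS}. We then use the classical Cayley trick, which replaces equations $F_1=\cdots=F_n=0$ by the hypersurface $\sum_jz_jF_j=0$, to move the negative point to the middle degree of a fan with positive weights.

\subsection{Divisors with negative intersection number}

Let $\omega_1,\omega_2,\omega_3$ be the standard basis of $\RR^3$, let $\omega_4=-\omega_1-\omega_2-\omega_3$, and let $\Lambda$ be the union of the four rays $\RR_{\geq0}\omega_a$. The product fan on $\Lambda^r$ has the Chow ring and the ample cone of $(\mathbb P^1)^r$, and its stars are fans of the same kind. Hence it is Lefschetz. We call its maximal cones \emph{orthants}.

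Define a continuous function on $\Lambda^2$ by
$$
\phi(s\omega_a,t\omega_b)=\frac{s+t}4-\begin{cases}\min(s,t)&\mbox{if } a=b,\\ 0&\mbox{if } a\neq b,\end{cases}\qquad s,t\geq0.
$$
For $\pp=(\pp_1,\ldots,\pp_n)\in\Lambda^n$, let
\begin{align*}
\phi_j(\pp)&=\phi(\pp_j,\pp_{j+1}), & H_j&=\{\pp:\pp_j=\pp_{j+1}\}, \qquad 1\leq j<n,\\
\phi_n(\pp)&=\phi(2\pp_n,\pp_1), & H_n&=\{\pp:2\pp_n=\pp_1\}.
\end{align*}
Choose a rational quasi-projective simplicial fan $Y$ that subdivides the product fan on $\Lambda^n$, such that each $\phi_j$ is linear on each cone and each $H_j$ is a union of cones. For instance, take the projective fan of a sufficiently large rational hyperplane arrangement, make it simplicial by stellar subdivisions, and restrict it to $\Lambda^n$.

For $J\subseteq[n]$ let $Y_J$ be the subfan with support $\bigcap_{j\in J}H_j$, where $Y_\varnothing=Y$. Then $Y_{[n]}=\{0\}$. If $J\neq[n]$, the equations indexed by $J$ divide the cycle $1,\ldots,n$ into $r=n-|J|$ arcs. On each arc the $\pp_i$ are fixed positive multiples of one parameter in $\Lambda$. Hence the support of $Y_J$ is linearly isomorphic to $\Lambda^r$. By \cite[Thm.~1.6]{ADH}, if two rational quasi-projective simplicial fans have the same support and one is Lefschetz, then so is the other. Thus
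\begin{equation}\label{YJ}
Y_J \mbox{ is Lefschetz for all } J\neq[n].
\end{equation}
Let $\eta_j=\sum_\rho\phi_j(\rho)x_\rho\in A^1(Y)$, where $\rho$ runs over the ray vectors of $Y$. Write $\eta^J=\prod_{j\in J}\eta_j$ and $\deg_J(a)=\deg_Y(\eta^Ja)$.

\begin{lemma}\label{weights}
The functional $\deg_J$ factors through $A(Y_J)$. If $J\neq[n]$, it is positive on the facets of $Y_J$. On the other hand, $\deg_Y(\eta_1\cdots\eta_n)<0$.
\end{lemma}

\begin{proof}
We use induction on $|J|$. Suppose the statement holds for some $J$ with $r=n-|J|\geq2$, and let $j\notin J$. After reordering and rescaling the parameters $\yy_1,\ldots,\yy_r\in\Lambda$ of $Y_J$, we have $\phi_j=\phi(\yy_1,\yy_2)$, and $H_j$ is cut out by $\yy_1=\yy_2$.

Let $\tau$ be a face of $Y$ of size $r-1$. If $\tau\notin Y_J$, then $\deg_J(\eta_jx^\tau)=0$. Otherwise
\begin{equation}\label{slopes}
\deg_J(\eta_jx^\tau)=\sum_\rho w_\rho\,(\phi_j-\xi)(\rho), \qquad w_\rho=\deg_J(x^\tau x_\rho)>0,
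\end{equation}
where $\rho$ runs over the link of $\tau$ in $Y_J$, and $\xi$ is any linear function that agrees with $\phi_j$ on $\tau$. The linear relations also show that $\sum_\rho w_\rho\rho$ lies in the span of $\tau$.

Suppose $\tau$ meets the interior of an orthant of $\Lambda^r$. Then $\tau$ lies in two facets, and we may let $\xi$ agree with $\phi_j$ on one of them. Since $-\min(s,t)$ is convex and bends exactly along $s=t$, the sum \eqref{slopes} is positive if $\tau\subseteq H_j$, and zero otherwise.

In the remaining case exactly one parameter $\yy_c$ vanishes on $\tau$, and $\tau\not\subseteq H_j$. Then $\tau$ lies in four facets. Modulo the span of $\tau$, the four vectors $w_\rho\rho$ are positive multiples of the directions $\yy_c=\omega_1,\ldots,\omega_4$, and the multiples are equal since the vectors sum to zero. So \eqref{slopes} is proportional to the sum of the slopes of $\phi_j$ in these four directions, at a generic point of $\tau$. This sum is $4\cdot\frac14-1=0$ if $c\leq2$, and it is trivially zero if $c>2$.

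Thus $\deg_{J\cup\{j\}}(x^\tau)$ is positive for the facets $\tau$ of $Y_{J\cup\{j\}}$ and zero for all other $\tau$. Using the linear relations to remove repeated factors, any multiple of $x^T$ in $A^{r-1}(Y)$ may be written as a combination of monomials $x^\tau$ with $\tau\supseteq T$. Hence $\deg_{J\cup\{j\}}$ factors through $A(Y_{J\cup\{j\}})$.

Finally, $Y_{[n-1]}$ has the four rays spanned by $(\omega_a,\ldots,\omega_a)$. As above, $\deg_{[n-1]}(\eta_n)$ is a positive multiple of
$$
\sum_{a=1}^4\phi(2\omega_a,\omega_a)=4\cdot\left(\frac34-1\right)=-1.
$$
The functional $\deg_{[n]}$ is supported in degree zero, so it factors through $A(Y_{[n]})=\RR$.
\end{proof}

\subsection{The Cayley fan}

In $\RR^{3n}\oplus\RR^n/\RR(1,\ldots,1)$ consider the ray vectors
$$
\big(\rho,(\phi_1(\rho),\ldots,\phi_n(\rho))\big) \quad\mbox{and}\quad (0,e_1),\ldots,(0,e_n),
$$
where $\rho$ runs over the ray vectors of $Y$. We index the last $n$ vectors by $[n]$, and denote their variables by $z_1,\ldots,z_n$. Let $\Sigma$ have the faces $\tau\cup I$, where $\tau\in Y$, $I\subseteq[n]$, and either
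\begin{itemize}
\item $|I|\leq n-2$, or
\item $I=[n]\setminus\{j\}$ and $\tau\in Y_{\{j\}}$, for some $j$.
\end{itemize}
Consider the product of $Y$ with the fan of $\mathbb P^{n-1}$. The homeomorphism $(\pp,\yy)\mapsto(\pp,\yy+(\phi_j(\pp))_j)$ is linear on its cones, and $\Sigma$ is a subfan of the image. So $\Sigma$ is a rational simplicial fan. It is pure of dimension $2n-2=2k$.

The linear relations of $\Sigma$ are those of $Y$ together with $z_i+\eta_i=z_j+\eta_j$. Denote this common value by $\zeta$, so that $z_j=\zeta-\eta_j$.

\begin{lemma}\label{cayley}
The fan $\Sigma$ is a quasi-projective Poincar\'e fan. If $S=\tau\cup I$ is a face and $J=[n]\setminus I$, then
$$
\df\big(A_S(\Sigma)\big)=(-1)^{|J|-1}\df\big(A_\tau(Y_J)\big),
$$
where $A_\tau(Y_J)$ carries the form $\deg_J(x^\tau ab)$, and is zero if $\tau\notin Y_J$.
\end{lemma}

\begin{proof}
Let $s=|J|\geq1$, and let $\theta$ be an ample class of $Y$. We have
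$$
\zeta+c\theta=\frac1s\sum_{j\in J}z_j+\Big(c\theta+\frac1s\sum_{j\in J}\eta_j\Big).
$$
For large $c$ the last term is ample on $Y$ for every $J$. Then $\zeta+c\theta$ has a representative that vanishes on $S$ and is positive on its link, for every $S$. So $\Sigma$ is quasi-projective.

Let $\cA=A_\tau(Y)$, which satisfies Poincar\'e duality. Let $\cN_j\subseteq\cA$ be the ideal generated by all $x^T$ with $\tau\cup T\notin Y_{\{j\}}$. Then $\cA/\sum_{j\in J}\cN_j=A_\tau(Y_J)$. By \eqref{YJ} and Lemma~\ref{weights}, the form $\deg_Y(x^\tau\eta^Jab)$ on $\cA$ descends to a nondegenerate form on this quotient, also when $J=[n]$. The same holds with $\{j\}$ in place of $J$. Therefore
\begin{equation}\label{anns}
\ann_\cA(\eta_j)=\cN_j \quad\mbox{and}\quad \ann_\cA(\eta^J)=\sum_{j\in J}\cN_j.
\end{equation}

Define a monic polynomial $Q\in\cA[\zeta]$ of degree $s-1$ by
\begin{equation}\label{Qdef}
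z^J=\prod_{j\in J}(\zeta-\eta_j)=\zeta Q+(-1)^s\eta^J,
\end{equation}
and let $\cE=\cA[\zeta]/(z^J)$. This is a free $\cA$-module with basis $1,\zeta,\ldots,\zeta^{s-1}$. Put $\deg_\cE\big(\sum_{i<s}a_i\zeta^i\big)=\deg_Y(x^\tau a_{s-1})$. The resulting pairing on $\cE$ is block anti-triangular, with the pairing of $\cA$ on the anti-diagonal. Hence $\cE$ satisfies Poincar\'e duality. By \eqref{star} and the definition of $\Sigma$,
$$
A_S(\Sigma)=\cE\Big/\Big(\cN_j\,z^{J\setminus\{j\}} : j\in J\Big).
$$

We claim that the ideal on the right is $\ann_\cE(\zeta)$. If $a\in\cN_j$, then $a\eta_j=0$, so $az^J=\zeta az^{J\setminus\{j\}}$ and $az^J=\zeta aQ$ in $\cA[\zeta]$. Hence $az^{J\setminus\{j\}}=aQ$, and by \eqref{anns} the ideal is generated by $\ann_\cA(\eta^J)Q$. Now let $U=\sum_{i<s}a_i\zeta^i$. Then $\zeta U=0$ in $\cE$ if and only if $\zeta U=a_{s-1}z^J$ in $\cA[\zeta]$. By \eqref{Qdef} this means that $a_{s-1}\eta^J=0$ and $U=a_{s-1}Q$. So $\ann_\cE(\zeta)=\ann_\cA(\eta^J)Q$, which proves the claim.

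It follows that $A_S(\Sigma)=\cE/\ann_\cE(\zeta)$ satisfies Poincar\'e duality with respect to $a\mapsto\deg_\cE(\zeta a)$. For $S=\varnothing$ we take this as the degree map of $\Sigma$. The remainder of $z^IU$ modulo $z^{[n]}$ is $z^I$ times the remainder of $U$ modulo $z^J$, and $z^I$ is monic in $\zeta$. Hence $\deg_\Sigma(x^Sa)=\deg_\cE(\zeta a)$ for every face $S$. If $S$ is a facet, then $\deg_\Sigma(x^S)$ equals $\deg_Y(x^\tau)$ when $s=2$, and $\deg_Y(\eta_jx^\tau)$ when $J=\{j\}$. Both are positive, so $\Sigma$ is a Poincar\'e fan.

To compute the defect, write
$$
A_S(\Sigma)=\cF\oplus A_\tau(Y_J)\,Q, \qquad\mbox{where } \cF=\bigoplus_{i=0}^{s-2}\cA\,\zeta^i.
$$
In $\cE$ we have $\zeta Q=(-1)^{s-1}\eta^J$. Hence the two summands are orthogonal, and
$$
\deg_\cE(\zeta\cdot aQ\cdot bQ)=(-1)^{s-1}\deg_J(x^\tau ab).
$$
Since $Q$ has degree $s-1$, the second summand has defect $(-1)^{s-1}\df(A_\tau(Y_J))$.

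In the form on $\cF$, the block $(i,i')$ is zero for $i+i'<s-2$, and is the pairing of $\cA$ for $i+i'=s-2$. The form stays nondegenerate as the other blocks are scaled to zero. So $\sign(\cF)=\sign(\cA)$ if $s$ is even, and $\sign(\cF)=0$ if $s$ is odd. The same rule holds for the alternating sums of dimensions. As $Y$ is Lefschetz, $\df(\cA)=0$ by Theorem~\ref{fanchar}. Hence $\df(\cF)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $S=\tau\cup I$ be a nonempty face of $\Sigma$, and let $J=[n]\setminus I$. Either $J\neq[n]$ and $Y_J$ is Lefschetz, or $J=[n]$ and $A_\tau(Y_J)=0$. In both cases $\df(A_S(\Sigma))=0$ by Lemma~\ref{cayley}. Theorem~\ref{fanchar} now gives (1) and (2).

For $S=\varnothing$, the space $A(Y_{[n]})=\RR$ is negative definite by Lemma~\ref{weights}, so its defect is $-2$. Hence $\df(A(\Sigma))=2(-1)^{k+1}\neq0$. By (2), Lemma~\ref{sig} and the proof of Theorem~\ref{fanchar}, the defect would vanish if the relations of degree $k$ held for one ample class. This proves (3).
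\end{proof}

By Lemma~\ref{HL}, the fans in Theorem~\ref{counter} do have the hard Lefschetz property. We have not been able to answer the following.

\begin{question}
Suppose the volume polynomial of a quasi-projective Poincar\'e fan is hereditary Lorentzian of order one. Does every ample class have the hard Lefschetz property?
\end{question}

\end{document}
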